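\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{defn*}{Definition}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Maker}{\textsc{Maker}}
\newcommand{\Breaker}{\textsc{Breaker}}
\newcommand{\conn}{\leftrightarrow}
\newcommand{\nconn}{\nleftrightarrow}

\title{Component Games on Arbitrary Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two players, \Maker{} and \Breaker, share out the edges of a graph $G$, with \Maker{} taking one edge per round and \Breaker{} taking $b$. We show that percolation on $G$ yields winning strategies for \Maker, with only an absolute constant factor lost in the bias. If every vertex lies in a component of size at least $m$ with probability at least $1/2$ in the $p$-random subgraph of $G$, then for $b\le c/p$ she can build a component of size $m/100$ around any prescribed vertex. If any two vertices are connected with probability at least $1/2$, then she can connect any prescribed pair, which is a biased counterpart of Lehman's sufficient condition for the Shannon switching game. No other assumption on $G$ is made, and both results extend to random subgraphs of $G$.

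We deduce that the threshold bias $b^*$ of the percolation game satisfies $b^*+1=\Theta(1/p_c)$ on every infinite transitive graph, with absolute constants. On the $d$-dimensional hypercube, the threshold bias for a giant component is linear in $d$, but asymptotically at most half of the value suggested by random play.

\Maker's strategy comes from a new winning criterion, valid for all \Maker--\Breaker{} games. Roughly, she wins whenever a random set loses with a probability that is exponentially small in the size of the smallest certificate of its loss.
\end{abstract}

\section{Introduction}\label{sec:intro}

A $(1:b)$ \Maker--\Breaker{} game is specified by a finite set $X$, the \emph{board}, an upwards closed family $\mathcal F\subseteq 2^X$ of \emph{winning sets}, and a positive integer $b$, the \emph{bias}. The players move alternately. \Maker{} takes one free element of $X$ in each of her moves, and \Breaker{} takes $b$ in each of his, or as many as are left. When the board is exhausted, \Maker{} is the winner if her set lies in $\mathcal F$. Extra elements never harm a player. Hence there is a \emph{threshold bias} $b^*$, the largest bias against which \Maker{} wins; we put $b^*=0$ if she loses already for $b=1$. The books~\cite{Beck-08,HKSS-14} give the general background.

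The games in this paper are played on the edges of a graph $G$, and \Maker{} wants to make connections. In the \emph{component game} she tries to build a large connected component, and $s_b^*(G)$ denotes the largest number of vertices that she can guarantee. In the \emph{Shannon switching game} she has to join two prescribed vertices. In the \emph{percolation game} the graph is infinite, \Maker{} starts, and she has to keep \Breaker{} from ever cutting a prescribed vertex off from infinity.

Write $G_p$ for the random subgraph of $G$ in which each edge is kept independently with probability $p$. Under random play \Maker's graph would resemble $G_{1/(b+1)}$. The \emph{random graph intuition}, which goes back to Chv\'atal and Erd\H os~\cite{CE-78}, suggests that optimal play has about the same outcome. Our subject is the extent to which this holds on a general graph.

\subsection{Previous results}

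Lehman~\cite{Lehman-64} solved the Shannon switching game for $b=1$. \Maker, moving second, wins exactly when the two vertices lie in a subgraph that has two edge-disjoint spanning trees. His argument does not carry over to larger $b$. The standard general tool there is Beck's biased version~\cite{Beck-82} of the Erd\H os--Selfridge criterion~\cite{ES-73}, applied to the family of cuts. It shows that \Maker{} can build a spanning tree in every $n$-vertex graph of edge-connectivity at least $Cb\log n$; see~\cite{AHK-10}. The logarithm is a serious loss on sparse boards. On the hypercube this condition allows at best a constant bias, and on infinite graphs it gives nothing.

The component game was studied on $K_n$ by Bednarska and \L uczak~\cite{BL-01}, who found a phase transition near $b=n$. Hod and Naor~\cite{HN-14} proved that for fixed $d$, bias $d-2$ holds \Maker{} to logarithmic components on every $d$-regular graph, while bias $d-3$ lets her build a linear component on almost all of them. Hod, Krivelevich, M\"uller, Naor and Wormald~\cite{HKMNW-22} then located the transition on $\mathcal G(n,c/n)$ for every fixed $b$: it coincides with the birth of the $(b+2)$-core. In the last two papers \Maker{} grows a single tree, whose boundary increases faster than \Breaker{} can claim it. This requires edge expansion of about $b$. On the $d$-dimensional hypercube $Q_d$, for example, \Breaker{} confines a single growing tree to $O(2^{d-b})$ vertices by blocking $b$ fixed directions.

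Day and Falgas-Ravry~\cite{DF-21} introduced the percolation game in order to ask whether the random graph intuition has a counterpart on infinite graphs. Here it predicts that $b^*+1$ is close to $1/p_c$, where $p_c$ is the critical probability for bond percolation. They showed that equality holds for regular trees, that it fails for bi-regular trees, and they obtained bounds for the integer lattices.

For the related Waiter--Client games, Nenadov~\cite{Nen-26} recently proved that one direction of the intuition always holds up to a constant factor. No such statement is true for \Maker--\Breaker{} games. The two high-degree vertices of $K_{2,n}$ are likely to be connected once $p\gg n^{-1/2}$, yet \Breaker{} separates them by pairing, even for $b=1$.

\subsection{Our results}

In the last example most vertices are isolated in $G_p$. We prove that when \emph{every} vertex is likely to be well connected, the intuition is safe for \Maker{} up to an absolute constant, whatever the graph.

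\begin{thm}\label{thm:join}
Let $G$ be a finite multigraph with a vertex $z$, and suppose that every vertex is connected to $z$ in $G_p$ with probability at least $1/2$. Let $K=1/(bp)\ge10^6$ and $\eps=e^{-K/5000}$. Then, for every $U\subseteq V(G)$, \Maker{} has a strategy in the $(1:b)$ game that connects $z$ to all but at most $\eps|U|$ vertices of $U$.
\end{thm}

For $|U|=1$ the theorem says that \Maker{} wins the biased Shannon switching game, and for $U=V(G)$ it gives an almost spanning component. As in Lehman's theorem, it is enough that a subgraph satisfies the hypothesis. The hypothesis implies edge-connectivity at least $1/(2p)$, from which the criterion quoted above yields only a bias of order $1/(p\log n)$.

The next theorem covers components of all sizes.

\begin{thm}\label{thm:size}
Let $G$ be a finite multigraph, and suppose that for every vertex, its component in $G_p$ has at least $m$ vertices with probability at least $1/2$. Let $K=1/(bp)\ge10^6$. Then, for every vertex $u$, \Maker{} has a strategy in the $(1:b)$ game that puts $u$ in a component with at least $m/100$ vertices. In particular $s_b^*(G)\ge m/100$.
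\end{thm}

Both theorems hold on random boards, where thinning the board by some factor costs as much as raising the bias by that factor.

\begin{thm}\label{thm:random}
Let $0<\alpha\le1$, and replace $K$ by $\alpha/(bp)$ in Theorems~\ref{thm:join} and~\ref{thm:size}. Then, for each choice of $U$ or $u$, their conclusions hold for the game on $G_\alpha$ with probability at least $1-e^{-K/5000}$.
\end{thm}

\Maker{} cannot build what $G_\alpha$ does not contain. So for fixed $b$, and for every $G$, the density at which the hypotheses above start to hold is within a constant factor of the density at which the corresponding games turn in her favour (allowing for the factor $100$ in Theorem~\ref{thm:size}). If $G$ is simple and $d$-regular and the hypotheses hold with $p=O(1/d)$ and $m$ linear, then the threshold density for a giant component is of order $b/d$, uniformly in $b$; the matching lower bound is Proposition~\ref{prop:sparse}.

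On infinite transitive graphs we obtain both directions of the intuition. This answers the motivating question of~\cite{DF-21} for the $(1:b)$ game on all such graphs, up to a constant factor.

\begin{thm}\label{thm:transitive}
There are absolute constants $c,C>0$ such that the threshold bias of the percolation game on any infinite transitive graph $G$ satisfies
\[
\frac{c}{p_c(G)}\le b^*+1\le\frac{C}{p_c(G)}.
\]
\end{thm}

The new content here is the lower bound. The upper bound is a quick consequence of a recent theorem of Hartarsky, Severo and Teixeira~\cite{HST-26}.

The hypercube shows that some constant factor must be lost in Theorem~\ref{thm:join}, even on transitive graphs of growing degree. Random play produces a giant component in $Q_d$ for $b$ up to $(1-o(1))d$.

\begin{cor}\label{cor:cube}
Let $d$ be sufficiently large.
\begin{enumerate}
\item[$(i)$] If $b\le d/(2\cdot10^6)$, then $s_b^*(Q_d)\ge\big(1-e^{-d/(10^4b)}\big)2^d$.
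\item[$(ii)$] If $b+1\ge(d+k)/2$ for an integer $1\le k\le d$, then $s_b^*(Q_d)\le(k+1)2^{d-k}$.
\end{enumerate}
\end{cor}

All of \Maker's strategies come from one criterion, which has nothing to do with graphs. We state its simplest form now, and the full form in Lemma~\ref{lem:potential}. A \emph{transversal} of $\mathcal F$ is a set meeting every winning set. A set $R$ is not winning precisely when it is disjoint from some transversal, and we then write $\tau(R)$ for the least size of such a transversal.

\begin{thm}\label{thm:criterion}
Let $R$ contain each element of $X$ independently with probability $\lambda=1/(30b)$. If
\[
\E\big[e^{\lambda\tau(R)/8};\,R\notin\mathcal F\big]<1/2,
\]
then \Maker{} wins the $(1:b)$ game $(X,\mathcal F)$.
\end{thm}

Without the exponential factor this would be the random graph intuition itself, which is false.

\begin{rem*}
We have not optimised the constants. Our lower bounds on the bias have content only for small $p$, and we do not recover sharp thresholds such as that of~\cite{HKMNW-22}. For a general finite graph we prove a converse to Theorem~\ref{thm:join} only up to a logarithmic factor in the bias (Proposition~\ref{prop:log}), and we do not know whether this factor is needed.
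\end{rem*}

Section~\ref{sec:prelim} fixes notation and lists the results that we quote. \Breaker's strategies, which are all short, appear in Section~\ref{sec:breaker}. In Section~\ref{sec:maker} we prove the criterion and derive \Maker's results from it, using a tail bound for closed cuts in percolation. That bound is prepared in Section~\ref{sec:background} and proved in Section~\ref{sec:proofs}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

Finite graphs may have parallel edges unless they are called simple. Infinite transitive graphs are simple, connected, locally finite and vertex-transitive. We write $E(A,B)$ for the set of edges between disjoint vertex sets $A$ and $B$, and $\partial A$ for the set of edges with exactly one end in $A$. A \emph{$u$--$z$ cut} is a set $\partial A$ with $u\in A$ and $z\notin A$. The notation $u\conn z$ means that $u$ and $z$ are connected.

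For a set $X$, the random subset $X_p$ contains each element independently with probability $p$. We abbreviate $\E[Y\mathbf 1_{\mathcal A}]$ to $\E[Y;\mathcal A]$. Logarithms are natural, and WHP means with probability tending to $1$ as the number of vertices grows. In finite games, the player whose strategy we describe always moves second.

\begin{defn*}
A \emph{network} $(H,w,z)$ is a finite multigraph $H$ with edge weights $w(e)>0$ and a distinguished vertex $z$. For $x>0$, the random set $\omega_x$ contains each edge $e$ independently with probability $1-e^{-xw(e)}$. The network is \emph{anchored} if
\[
\Pr[v\conn z\text{ in }\omega_1]\ge19/20\qquad\text{for every }v\in V(H).
\]
If $u\nconn z$ in $R\subseteq E(H)$, then $\tau_u(R)$ is the least weight of a $u$--$z$ cut disjoint from $R$.
\end{defn*}

The union of independent copies of $\omega_x$ and $\omega_y$ is distributed as $\omega_{x+y}$. Also, $\omega_x$ avoids a given edge set $F$ with probability $e^{-xw(F)}$. Hence in an anchored network
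\begin{equation}\label{eq:mincut}
w(\partial W)\ge\log20>2\qquad\text{whenever }\varnothing\ne W\subseteq V(H)\setminus\{z\}.
\end{equation}

\subsection{Results from the literature}

The only outside result used for Theorems~\ref{thm:join}--\ref{thm:random} is Harris's inequality~\cite{Harris-60}, which states that increasing events are positively correlated under a product measure. The remaining statements are needed for the applications.

\begin{thm}\label{thm:quoted-perc}
Let $G$ be an infinite transitive graph of degree $d$.
\begin{enumerate}
\item[$(a)$] \textup{(\cite{AB-87,DT-16})} If $2p_c(G)\le1$, then each vertex lies in an infinite component of $G_{2p_c(G)}$ with probability at least $1/2$.
\item[$(b)$] \textup{(\cite[Theorem~1.7]{HST-26})} If $G$ has superlinear volume growth, then $p_c(G)\le C_0/d$, where $C_0$ is an absolute constant.
\end{enumerate}
\end{thm}

\begin{thm}[\cite{AKS-82,BKL-92}]\label{thm:aks}
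WHP the largest component of $(Q_d)_{2/d}$ has $(y+o(1))2^d$ vertices, where $y>0.79$ is the positive root of $y=1-e^{-2y}$.
\end{thm}

\begin{thm}\label{thm:quoted-games}
\leavevmode
\begin{enumerate}
\item[$(a)$] \textup{(\cite{Beck-82})} If $\sum_{A\in\mathcal A}(1+b)^{-|A|}<1/(1+b)$, then in the $(1:b)$ game \Breaker{} can claim an element of every set in $\mathcal A$.
\item[$(b)$] \textup{(The box game, \cite{CE-78})} Given sufficiently many disjoint sets of size at most $k$, \Breaker{} can claim one of them completely in the $(1:2)$ game.
\item[$(c)$] \textup{(\cite[Theorem~2.1]{DF-21})} Suppose that for every finite connected induced subgraph $H$ of $G$ containing $u$, \Maker{} can connect $u$ to a vertex with a neighbour outside $H$ in the $(1:b)$ game on $H$. Then she wins the $(1:b)$ percolation game on $G$ from $u$.
\end{enumerate}
\end{thm}

\section{His Side}\label{sec:breaker}

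\Breaker's strategy on the hypercube uses an orientation, in the manner of Hod and Naor~\cite{HN-14}. Suppose that all out-degrees are at most $b+1$. Whenever \Maker{} claims an edge, he can claim all the other free edges with the same tail. Then every vertex has out-degree at most one in her graph.

\begin{proof}[Proof of Corollary~\ref{cor:cube}$(ii)$]
The first $k$ coordinates split $Q_d$ into $2^k$ subcubes. Call a subcube even or odd according to the sum of these coordinates. Edges between subcubes join an even one to an odd one, and we direct them from even to odd. Inside each subcube take an orientation with out-degrees at most $\lceil(d-k)/2\rceil$. All out-degrees are then at most $\lceil(d+k)/2\rceil\le b+1$, so \Breaker{} can play as above.

Consider a component of \Maker's graph restricted to an even subcube. If it has $j$ vertices then it has at least $j-1$ edges, so at most one of her edges joins it to another subcube. Thus none of her paths can enter an even subcube and leave it again. Each of her components therefore meets at most one odd subcube, and so meets at most $k+1$ subcubes in total.
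\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:transitive}]
Let $d$ be the degree. After \Maker's first move, the component of the prescribed vertex in her graph has fewer than $2d$ boundary edges. So $b^*+1\le2d$. If $G$ has superlinear growth, this is at most $2C_0/p_c(G)$ by Theorem~\ref{thm:quoted-perc}$(b)$.

Otherwise, infinitely many spheres around the prescribed vertex have size bounded by some constant. The edge boundaries of the corresponding balls are disjoint cuts of bounded size. By Theorem~\ref{thm:quoted-games}$(b)$ we get $b^*+1\le2\le2/p_c(G)$.
\end{proof}

The next two propositions are routine. We include them to show how far our theorems are from being tight.

\begin{prop}\label{prop:sparse}
Let $G$ be a simple graph with $n$ vertices and maximum degree $d$. If $\alpha\le(b+1)/(3d)$, then WHP $s_b^*(G_\alpha)=O(\log n)$.
\end{prop}

\begin{proof}
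We may assume that $b+1\le n^2$. Let $j=\lceil40\log n\rceil$, and let $\mathcal A$ be the family of $j$-edge trees in $G_\alpha$. There are at most $n(ed)^j$ such trees in $G$, so
\[
\E\big[|\mathcal A|(1+b)^{-j}\big]\le n(e/3)^j=o(n^{-2}).
\]
By Markov's inequality, Theorem~\ref{thm:quoted-games}$(a)$ applies WHP.
\end{proof}

\begin{prop}\label{prop:log}
If \Maker, moving second, wins the $(1:b)$ game $(X,\mathcal F)$, then $\Pr[X_p\notin\mathcal F]\le|X|e^{-pb}$.
\end{prop}

\begin{proof}
Fix a strategy that wins even when \Breaker{} may claim fewer than $b$ elements. We construct a play while exposing $X_p$. In each round start with $B=\varnothing$, and expose \Maker's reply to the move $B$. If it is absent from $X_p$, add it to $B$ and ask again. If it is present, let $B$ and this reply be played.

Every reply is a previously unexposed element, so a given round produces $b$ absent replies with probability at most $e^{-pb}$. At most $|X|$ rounds expose anything. If none of them produces $b$ absent replies, then the play is legal and \Maker's final set is a winning subset of $X_p$.
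\end{proof}

\section{Her Side}\label{sec:maker}

A natural plan for \Maker{} is to minimise greedily the probability that she would lose if the rest of the board were shared out at random. This is optimal when turns are decided by coin tosses~\cite{PSSW-07}, and the same quantity is used in~\cite{Nen-26}. It fails in our setting because her own move may make a few other elements very valuable, and \Breaker{} then takes them. This is what happens in $K_{2,n}$.

We repair the plan by using two slightly different densities: a higher one for the elements \Maker{} may yet gain, and a lower one for the sets \Breaker{} must fill. The gap between them makes it \emph{profitable} for her to give up every element that would create such threats. Among the elements that remain, greedy play works.

Throughout this section $\lambda=1/(30b)$ and $\mu=0.9\lambda$. The proofs rest on two lemmas.

\begin{lem}\label{lem:potential}
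Let $(T_i,h_i)_{i\in I}$ be a finite family, where $T_i\subseteq X$ and $h_i$ is a nonnegative increasing function on the subsets of $X\setminus T_i$. Put
\[
g(R)=\sum_{i:\,T_i\cap R=\varnothing}h_i(R)
\qquad\text{and}\qquad
Z=\sum_{i\in I}(1-\mu)^{|T_i|}\,\E\big[h_i(X_\lambda\setminus T_i)\big].
\]
In the $(1:b)$ game on $X$, \Maker{} can claim all the elements of some set $M$ with $g(M)\le2Z$.
\end{lem}

When every $h_i$ equals $1$, this is, up to constants, Beck's criterion~\cite{Beck-82} for meeting all the sets $T_i$. If $h_i$ is the indicator of containing a set $S_i$, then $Z=\sum_i\lambda^{|S_i|}(1-\mu)^{|T_i|}$. Such sums are typical of the container method, which was applied to \Maker--\Breaker{} games in~\cite{NSS-16}.

\begin{lem}\label{lem:tail}
In an anchored network, for every vertex $u\ne z$ and every $x\ge3200$,
\[
\E\big[e^{x\tau_u(\omega_x)/8};\,u\nconn z\text{ in }\omega_x\big]\le e^{-x/8}.
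\]
\end{lem}

We prove Lemma~\ref{lem:potential} in Section~\ref{sec:potential} and Lemma~\ref{lem:tail} in Section~\ref{sec:tail}. First we deduce the theorems.

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
List the transversals as $T_1,T_2,\dots$ in order of nondecreasing size. Let $h_i$ be the indicator of meeting all of $T_1,\dots,T_{i-1}$, which is increasing. Then $g$ is the indicator of not being a winning set. Moreover, $(1-\lambda)^{|T_i|}\E[h_i(X_\lambda\setminus T_i)]$ is the probability that $T_i$ is the first transversal avoided by $X_\lambda$. For $0\le y\le1/30$ we have
\begin{equation}\label{eq:ratio}
\frac{1-0.9y}{1-y}\le1+\frac y8\le e^{y/8}\le(1-y)^{-1/8}.
\end{equation}
Taking $y=\lambda$ gives $Z\le\E[e^{\lambda\tau(R)/8};R\notin\mathcal F]<1/2$. So \Maker{} obtains a set $M$ with $g(M)<1$, and $M$ is winning.
\end{proof}

The next claim repeats this argument on a random board. It also allows some edges of the network to be left to chance instead of being played.

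\begin{claim}\label{clm:combine}
Let $(H,w,z)$ be an anchored network, let $X\subseteq E(H)$ consist of edges of weight $10p$, and let $\varnothing\ne U\subseteq V(H)$. Suppose that $K=\alpha/(bp)\ge10^6$. Define $x$ by $e^{-10px}=1-\alpha\lambda$, and for $R\subseteq X$ put
\[
g_u(R)=\Pr\big[u\nconn z\text{ in }R\cup(\omega_x\setminus X)\big].
\]
Then $x\ge K/300$. Furthermore, there is a function $Z\ge0$ of the random board $X_\alpha$ with $\E[Z]\le e^{-x/8}$, such that on $X_\alpha$ \Maker{} can claim a set $M$ satisfying
\[
\frac1{|U|}\sum_{u\in U}g_u(M)\le2Z.
\]
\end{claim}

\begin{proof}
We have $10px\ge\alpha\lambda$, so $x\ge K/300\ge3200$. For each $u\in U\setminus\{z\}$, list the $u$--$z$ cuts in order of nondecreasing weight. For such a cut $T$ and for $R\subseteq X\setminus T$, let $h_{u,T}(R)$ be the probability that $T$ is the first cut in the list avoided by $R\cup(\omega_x\setminus X)$. This function is increasing, since adding edges outside $T$ can only help to meet the earlier cuts. Summing $h_{u,T}(R)$ over the cuts $T$ disjoint from $R$ gives $g_u(R)$, while $g_z=0$.

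Apply Lemma~\ref{lem:potential} on the board $X_\alpha$, with the sets $T\cap X_\alpha$ and the functions $h_{u,T}/|U|$. This provides $M$ and $Z$, and it remains to bound $\E[Z]$. The parts of $X_\alpha$ inside and outside $T$ are independent, so
\[
\E[Z]=\frac1{|U|}\sum_{u,T}(1-\alpha\mu)^{|T\cap X|}\,\E\big[h_{u,T}(X_{\alpha\lambda}\setminus T)\big].
\]
By the choice of $x$, the set $\omega_x\cap X$ is distributed as $X_{\alpha\lambda}$. Hence the probability that $T$ is the first $u$--$z$ cut avoided by $\omega_x$ equals $(1-\alpha\lambda)^{|T\cap X|}\E[h_{u,T}(X_{\alpha\lambda}\setminus T)]$. By~\eqref{eq:ratio},
\[
\Big(\frac{1-\alpha\mu}{1-\alpha\lambda}\Big)^{|T\cap X|}\le e^{10px|T\cap X|/8}\le e^{xw(T)/8}.
\]
So for each $u$ the sum over $T$ is at most the expectation in Lemma~\ref{lem:tail}, and $\E[Z]\le e^{-x/8}$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:join}, \ref{thm:size} and~\ref{thm:random}]
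It suffices to prove Theorem~\ref{thm:random}, because for $\alpha=1$ the board is not random. Give every edge of $G$ weight $10p$, and let $X=E(G)$. Since $p\le10^{-6}$, we have $e^{-10p}\le(1-p)^5$. So $\omega_1$ can be coupled to contain five independent copies of $G_p$.

In the setting of Theorem~\ref{thm:join}, each vertex fails to reach $z$ in $\omega_1$ with probability at most $1/32$, so the network is anchored. We may assume $U\ne\varnothing$. In Claim~\ref{clm:combine}, $g_u(M)$ is now the indicator that $u\nconn z$ in $M$. Since
\[
\E[2Z]\le2e^{-K/2400}\le e^{-K/2500}=\eps^2,
\]
Markov's inequality gives $2Z\le\eps$ with probability at least $1-\eps$, as required.

In the setting of Theorem~\ref{thm:size} we use a ghost vertex, a standard device in percolation~\cite{AB-87}. Add a new vertex $z$, and join it to each vertex of $G$ by an edge of weight $5/m$. These edges are not in $X$. Each vertex fails to reach $z$ in $\omega_1$ with probability at most $1/32+e^{-5}<1/20$, so the network is anchored. Apply Claim~\ref{clm:combine} with $U=\{u\}$. If the component of $u$ in $M$ has $s$ vertices, then $g_u(M)=e^{-5xs/m}$. By Markov's inequality, $2Z\le e^{-x/20}$ except with probability at most
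\[
2e^{-3x/40}\le2e^{-K/4000}\le e^{-K/5000}.
\]
When $2Z\le e^{-x/20}$ we get $s\ge m/100$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:transitive}]
Let $p=2p_c(G)$ and $b=\lfloor10^{-6}/p\rfloor$. We show that $b^*\ge b$, and may assume that $b\ge1$. Let $H$ be as in Theorem~\ref{thm:quoted-games}$(c)$, and identify all its vertices that have a neighbour outside $H$ into a single vertex $z$. An infinite path from a vertex of $H$ reaches $z$ before it leaves $H$. So by Theorem~\ref{thm:quoted-perc}$(a)$ the resulting multigraph satisfies the hypothesis of Theorem~\ref{thm:join}, and \Maker{} can connect $u$ to $z$. Theorem~\ref{thm:quoted-games}$(c)$ completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cube}$(i)$]
By Theorem~\ref{thm:aks} and symmetry, for large $d$ each vertex lies with probability at least $3/4$ in a component of $(Q_d)_{2/d}$ that has more than half of the vertices. There is at most one such component, so any two vertices are connected with probability at least $1/2$. Apply Theorem~\ref{thm:join} with $p=2/d$ and $U=V(Q_d)$.
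\end{proof}

\subsection{Proof of Lemma~\ref{lem:potential}: discarding and claiming}\label{sec:potential}

\Maker{} maintains a partition $X=M\cup D\cup F$. The set $M$ consists of her elements. The \emph{dead} set $D$ consists of \Breaker's elements and of those she has decided to discard. The remaining elements, which are all free, form the \emph{live} set $F$. Initially $F=X$.

Define $\phi_i=0$ if $T_i\cap M\ne\varnothing$, and otherwise
\[
\phi_i=(1-\mu)^{|T_i\cap F|}\,\E\big[h_i\big(M\cup(F_\lambda\setminus T_i)\big)\big].
\]
The potential $\Phi=\sum_i\phi_i$ equals $Z$ at the start, and equals $g(M)$ once $F$ is empty.

Let $e$ be live. For $i$ with $e\notin T_i$, write $\phi_i^+(e)$ and $\phi_i^-(e)$ for the values that $\phi_i$ would take if $e$ were moved to $M$ or to $D$, respectively. Then $\phi_i=\lambda\phi_i^+(e)+(1-\lambda)\phi_i^-(e)$, and $\phi_i^+(e)\ge\phi_i^-(e)$ because $h_i$ is increasing. Put
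\[
a(e)=\sum_{i:\,e\in T_i}\phi_i,\qquad
\sigma(e)=\sum_{i:\,e\notin T_i}\big(\phi_i^+(e)-\phi_i^-(e)\big),\qquad
\rho=\frac{\mu}{(1-\mu)\lambda}.
\]
A term with $e\in T_i$ vanishes if $e$ moves to $M$, and is divided by $1-\mu$ if $e$ moves to $D$. This gives the following two rules.
\begin{enumerate}
\item[(D)] Moving $e$ to $D$ changes $\Phi$ by
\[
\frac{\mu}{1-\mu}a(e)-\lambda\sigma(e)=\lambda\big(\rho a(e)-\sigma(e)\big),
\]
and multiplies each $\phi_i$ by at most $(1-\mu)^{-1}$.
\item[(M)] Moving $e$ to $M$ changes $\Phi$ by $-a(e)+(1-\lambda)\sigma(e)$, and increases $a(e')$ by at most $\sigma(e)$ for each other live element $e'$.
\end{enumerate}
Since $b\mu=0.03$, we have $(1-\mu)^b\ge0.97$ and $\rho\le90/97$. Consequently
\begin{equation}\label{eq:numerics}
(1+\rho)(1-\mu)^{-b}\le2.
\end{equation}

\paragraph{\Maker's strategy.}
On her turn she does the following.
\begin{itemize}
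\item As long as some live $e$ satisfies $\sigma(e)\ge\rho a(e)$, she discards one such element and recomputes all the quantities.
\item If $F$ is still nonempty, she claims a live element $f$ for which $a(f)$ is largest.
\end{itemize}
Once $F$ is empty, the set $M$ is final and she plays arbitrarily.

\medskip
By (D), discarding does not increase $\Phi$. Suppose that she then claims $f$, and let $\theta=a(f)$. As $f$ was not discarded, $\sigma(f)<\rho\theta$. By (M), her move lowers $\Phi$ by at least $(1-\rho)\theta$, and afterwards $a(e)\le(1+\rho)\theta$ for every live $e$.

\Breaker{} now moves at most $b$ live elements to $D$. By (D), just before the $j$th of these steps all values $a(e)$ are at most $(1-\mu)^{-(j-1)}(1+\rho)\theta$. His move therefore raises $\Phi$ by at most
\[
\sum_{j=1}^b\frac{\mu}{(1-\mu)^j}(1+\rho)\theta
=\big((1-\mu)^{-b}-1\big)(1+\rho)\theta
\overset{\eqref{eq:numerics}}{\le}(1-\rho)\theta.
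\]
So $\Phi$ does not increase from the start of one of \Maker's turns to the start of the next, or to the end of the game. \Breaker's opening move multiplies it by at most $(1-\mu)^{-b}\le2$. Hence $g(M)\le2Z$ at the end. \qed

\section{Technical Background}\label{sec:background}

It remains to prove Lemma~\ref{lem:tail}. A union bound over cuts is not available, as there may be far too many of them. Instead, we show that half of the edges of $\omega_x$, together with a light sprinkling of further edges, have a reasonable chance of pointing out a large part of the minimum closed cut. The other half of $\omega_x$ is independent of all this and is very unlikely to avoid that part.

To point out the cut, we connect most of its ends to $u$ on one side and to $z$ on the other. The idea of doing this by Harris's inequality along a short sequence of well separated vertices is due to Easo, Severo and Tassion~\cite{EST-25}, who used it to count minimal cutsets. Their argument pays a constant factor for each \emph{edge} of the cut, whereas we can afford one only for each unit of \emph{weight}. Sprinkling arguments for related tail bounds on infinite graphs appear in~\cite{DERST-26,DLRSV-26}.

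\subsection{The sides of a minimum closed cut}

Until Section~\ref{sec:tail}, fix an anchored network, a vertex $u\ne z$ and an edge set $R$ in which $u\nconn z$. Let $T$ be a $u$--$z$ cut disjoint from $R$ of minimum weight $\tau=\tau_u(R)$. By~\eqref{eq:mincut}, $\tau\ge2$.

Let $A$ be either of the two sides of $T$, and let $r$ be the one of $u,z$ that lies in $A$. For $W\subseteq A$, write $\partial_AW=E(W,A\setminus W)$, and let $\nu(W)$ be the total weight of the edges of $T$ that have an end in $W$. Thus $\nu(A)=\tau$.

\begin{claim}\label{clm:fat}
If $\varnothing\ne W\subseteq A\setminus\{r\}$ and $\partial_AW$ is disjoint from $R$, then $w(\partial_AW)\ge1$.
\end{claim}

\begin{proof}
Moving $W$ to the other side gives a $u$--$z$ cut disjoint from $R$, of weight $\tau-\nu(W)+w(\partial_AW)$. By minimality, $w(\partial_AW)\ge\nu(W)$. Since $z\notin W$, \eqref{eq:mincut} gives $w(\partial_AW)+\nu(W)=w(\partial W)\ge2$.
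\end{proof}

\subsection{Chains}

Let $\omega$ be a copy of $\omega_1$. For $S\subseteq A$, let $C(S)$ be the set of vertices connected to $S$ by edges of $\omega$ that lie inside $A$. Put
\[
N(S)=\{v\in A:\Pr[v\in C(S)]\ge9/10\}.
\]
The set $N(S)$ is deterministic. It contains $S$ and is increasing in $S$.

\begin{defn*}
A \emph{chain} is a sequence of edges $u_1v_1,\dots,u_jv_j$ inside $A$, possibly empty, such that with $S_i=\{r,v_1,\dots,v_i\}$ we have
\[
u_i\in N(S_{i-1})\quad\text{and}\quad v_i\notin N(S_{i-1})\qquad\text{for }1\le i\le j.
\]
Its \emph{range} is $N(S_j)$, and it is \emph{complete} if its range is $A$.
\end{defn*}

Appending an edge to a chain strictly enlarges its range.

\begin{claim}\label{clm:short}
Every chain has at most $20\tau$ edges.
\end{claim}

\begin{proof}
Let $r\in S\subseteq A$ and $v\in A\setminus N(S)$, and write $C(v)$ for $C(\{v\})$. With probability at least $1/10-1/20$, both $v\notin C(S)$ and $v\conn z$ in $\omega$. In that case $z\notin C(v)$, because either $z\notin A$ or $z=r\in S$. So $\omega$ contains an edge of $T$ with an end in $C(v)$. Given the edges of $\omega$ inside $A$, such an edge is present with probability at most $\nu(C(v))$. Therefore
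\[
\frac1{20}\le\E\big[\nu(C(v));\,v\notin C(S)\big]
=\E\big[\nu(C(S\cup\{v\}))\big]-\E\big[\nu(C(S))\big].
\]
Along a chain, the quantity $\E[\nu(C(S_i))]$ thus grows by at least $1/20$ at each step, and it stays in $[0,\tau]$.
\end{proof}

\section{Technical Proofs}\label{sec:proofs}

\subsection{Finding a complete chain}

We cannot simply prescribe a chain and ask the sprinkled edges to contain it, since a single edge may have arbitrarily small weight. We search for one instead. The difficulty is that the same edges may have to be tried many times.

\begin{lem}\label{lem:chain}
Let $\eta$ be a copy of $\omega_1$. With probability at least $2^{-100\tau}$, the set $R\cup\eta$ contains a complete chain.
\end{lem}

\begin{proof}
Given edge sets $\eta^1,\eta^2,\dots$, called \emph{layers}, we run the following search, starting from the empty chain. Let $N$ be the range of the current chain.
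\begin{itemize}
\item If $N=A$, stop.
\item Otherwise, if $\partial_AN$ contains an edge of $R$, append one such edge to the chain.
\item Otherwise, choose an edge $e\in\partial_AN$ that has been tested the least number of times so far, say $\ell-1$ times. \emph{Test} whether $e\in\eta^\ell$. If it is, append $e$ to the chain, and call this a \emph{success in layer $\ell$}.
\end{itemize}
Ties are broken by a fixed order of the edges. In the third case $\partial_AN$ is nonempty, by Claim~\ref{clm:fat} applied to $A\setminus N$. If the search stops, let $L$ be the sum of the layer numbers of all its successes.

\medskip
First let the layers be independent copies of $\omega_1$. Given the past, a test of $e$ succeeds with probability $\pi(e)=1-e^{-w(e)}>0$. By Claim~\ref{clm:short} there are at most $20\tau$ successes, so the search stops almost surely. If $n(e)$ is the total number of tests of $e$, then
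\begin{equation}\label{eq:tests}
\E\Big[\sum_e\pi(e)n(e)\Big]=\E[\text{number of successes}]\le20\tau.
\end{equation}

Let $Y_\ell$ be the number of successes in layers greater than $\ell$, so that $L=\sum_{\ell\ge0}Y_\ell$ and $Y_0\le20\tau$. Fix $\ell\ge1$ and write $y=Y_\ell$. Let $N_1\subsetneq\dots\subsetneq N_y\subsetneq A$ be the ranges just before these successes, and put $N_{y+1}=A$. By the rules of the search, for $i\le y$ every edge $e\in\partial_AN_i$ lies outside $R$ and has $n(e)\ge\ell$.

The sets $W_i=N_{i+1}\setminus N_i$, for $1\le i\le y$, are nonempty, disjoint, and do not contain $r$. Also $\partial_AW_i\subseteq\partial_AN_i\cup\partial_AN_{i+1}$, where $\partial_AN_{y+1}=\varnothing$. So Claim~\ref{clm:fat} applies to $W_i$ and gives
\[
\sum_{e\in\partial_AW_i}\pi(e)\ge1-e^{-w(\partial_AW_i)}\ge1-e^{-1}\ge\frac12.
\]
Each edge belongs to at most two of the sets $\partial_AW_i$. Hence
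\[
Y_\ell\le4\sum_{e:\,n(e)\ge\ell}\pi(e).
\]
Summing over $\ell\ge1$ and using~\eqref{eq:tests}, we get $\E[L]\le20\tau+80\tau=100\tau$.

\medskip
Now instead let the layers be independent, with $\eta^\ell$ distributed as $\omega_{2^{-\ell}}$. Their union is distributed as $\eta$. A test of $e$ in layer $\ell$ now succeeds with probability $1-e^{-2^{-\ell}w(e)}$, which is at least $2^{-\ell}\pi(e)$ by concavity. It fails with probability at least $1-\pi(e)$. So each finite sequence of test results that ends the search is at least $2^{-L}$ times as likely as it was in the first model. The search therefore stops with probability at least
\[
\E[2^{-L}]\ge2^{-\E[L]}\ge2^{-100\tau},
\]
where the expectations refer to the first model and we used Jensen's inequality. When the search stops, it has found a complete chain in the union of $R$ and the layers.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:tail}: minimum closed cuts have exponential tails}\label{sec:tail}

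Let $R_1$ and $R_2$ be copies of $\omega_{x/2}$, and let $\eta$ and $\omega$ be copies of $\omega_1$, all four independent. Put
\[
R=R_1\cup R_2\qquad\text{and}\qquad\Gamma=R_1\cup\eta\cup\omega,
\]
so that $R$ is distributed as $\omega_x$. Let $P$ be the set of edges of $H$ between the components of $u$ and of $z$ in $\Gamma$, with $P=\varnothing$ if these components coincide. Since $R_2$ is independent of $\Gamma$,
\begin{equation}\label{eq:one}
\E\big[e^{xw(P)/2};\,P\cap R_2=\varnothing\big]=1.
\end{equation}

Condition on a value of $R$ in which $u\nconn z$, and choose $T$ and $\tau$ as in Section~\ref{sec:background}. Under this conditioning $\eta$ and $\omega$ keep their distribution. Independently of them and of each other, the edges $e\in R$ belong to $R_1$ with probability
\[
\frac{1-e^{-xw(e)/2}}{1-e^{-xw(e)}}\ge\frac12.
\]

For a side $A$ of $T$, let $\mathcal E_A$ be the event that the component $W$ of $r$ in the restriction of $\Gamma$ to $A$ satisfies $\nu(W)\ge3\tau/4$. We bound its conditional probability by exposing $\eta$, $R_1$ and $\omega$ in turn.
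\begin{enumerate}
\item By Lemma~\ref{lem:chain}, with probability at least $2^{-100\tau}$ the set $R\cup\eta$ contains a complete chain. Fix one, say $u_1v_1,\dots,u_jv_j$. Here $j\le20\tau$ by Claim~\ref{clm:short}.
\item With probability at least $2^{-20\tau}$, all edges of this chain that are not in $\eta$ belong to $R_1$.
\item Each event $u_i\in C(S_{i-1})$ has probability at least $9/10$. As the chain is complete, $\E[\nu(A\setminus C(S_j))]\le\tau/10$. So by Markov's inequality the event $\nu(C(S_j))\ge3\tau/4$ has probability at least $3/5$. These $j+1$ events are increasing in $\omega$. By Harris's inequality they all occur with probability at least $\frac35(9/10)^{20\tau}$.
\end{enumerate}
Suppose that all of this happens. By induction on $i$, the whole of $S_i$ is connected to $r$ by edges of $\Gamma$ inside $A$. The same is then true of $C(S_j)$, so $\mathcal E_A$ holds. Using $\tau\ge2$, we obtain
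\[
\Pr[\mathcal E_A\mid R]\ge\tfrac35\cdot2^{-120\tau}(9/10)^{20\tau}\ge e^{-90\tau}.
\]

The event that $\eta\cup\omega$ avoids $T$ has probability $e^{-2\tau}$. This event and the events $\mathcal E_A$ for the two sides depend on three disjoint sets of edges. So, given $R$, all three occur with probability at least $e^{-200\tau}$.

When they do, $\Gamma$ avoids $T$. The components of $u$ and $z$ in $\Gamma$ then lie on opposite sides of $T$, so $P\subseteq T$, and in particular $P\cap R_2=\varnothing$. On each side, the edges of $T$ whose end lies outside the component of $r$ have total weight at most $\tau/4$. Hence $w(P)\ge\tau/2$. Substituting in~\eqref{eq:one},
\[
\E\big[e^{(x/4-200)\tau_u(R)};\,u\nconn z\text{ in }R\big]\le1.
\]
Finally, $x\ge3200$ and $\tau\ge2$ give
\[
\Big(\frac x4-200\Big)\tau\ge\frac{x\tau}8+\frac{x\tau}{16}\ge\frac{x\tau}8+\frac x8,
\]
and the lemma follows. \qed

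\begin{thebibliography}{99}

\bibitem{AB-87} M.~Aizenman and D.~J.~Barsky. Sharpness of the phase transition in percolation models. \emph{Comm. Math. Phys.} 108 (1987), 489--526.

\bibitem{AKS-82} M.~Ajtai, J.~Koml\'os and E.~Szemer\'edi. Largest random component of a $k$-cube. \emph{Combinatorica} 2 (1982), 1--7.

\bibitem{AHK-10} N.~Alon, D.~Hefetz and M.~Krivelevich. Playing to retain the advantage. \emph{Combin. Probab. Comput.} 19 (2010), 481--491.

\bibitem{Beck-82} J.~Beck. Remarks on positional games. I. \emph{Acta Math. Acad. Sci. Hungar.} 40 (1982), 65--71.

\bibitem{Beck-08} J.~Beck. \emph{Combinatorial Games: Tic-Tac-Toe Theory}. Cambridge University Press, 2008.

\bibitem{BL-01} M.~Bednarska and T.~\L uczak. Biased positional games and the phase transition. \emph{Random Structures Algorithms} 18 (2001), 141--152.

\bibitem{BKL-92} B.~Bollob\'as, Y.~Kohayakawa and T.~\L uczak. The evolution of random subgraphs of the cube. \emph{Random Structures Algorithms} 3 (1992), 55--90.

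\bibitem{CE-78} V.~Chv\'atal and P.~Erd\H os. Biased positional games. \emph{Ann. Discrete Math.} 2 (1978), 221--229.

\bibitem{DF-21} A.~N.~Day and V.~Falgas-Ravry. Maker--Breaker percolation games II: Escaping to infinity. \emph{J. Combin. Theory Ser. B} 151 (2021); arXiv:1907.00210.

\bibitem{DERST-26} S.~Diskin, P.~Easo, R.~R.~Radhakrishnan, B.~Sudakov and V.~Tassion. Supercritical sharpness of percolation. arXiv:2603.03257, 2026.

\bibitem{DLRSV-26} S.~Diskin, L.~Lichev, R.~R.~Radhakrishnan, B.~Sudakov and L.~Verhoeven. Anchored isoperimetry in percolation. arXiv:2610.38941, 2026.

\bibitem{DT-16} H.~Duminil-Copin and V.~Tassion. A new proof of the sharpness of the phase transition for Bernoulli percolation and the Ising model. \emph{Comm. Math. Phys.} 343 (2016), 725--745.

\bibitem{EST-25} P.~Easo, F.~Severo and V.~Tassion. Counting minimal cutsets and $p_c<1$. \emph{Forum Math. Pi} 13 (2025).

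\bibitem{ES-73} P.~Erd\H os and J.~L.~Selfridge. On a combinatorial game. \emph{J. Combin. Theory Ser. A} 14 (1973), 298--301.

\bibitem{Harris-60} T.~E.~Harris. A lower bound for the critical probability in a certain percolation process. \emph{Proc. Cambridge Philos. Soc.} 56 (1960), 13--20.

\bibitem{HST-26} I.~Hartarsky, F.~Severo and A.~Teixeira. Weighted isoperimetry implies percolation. arXiv:2609.07768, 2026.

\bibitem{HKSS-14} D.~Hefetz, M.~Krivelevich, M.~Stojakovi\'c and T.~Szab\'o. \emph{Positional Games}. Birkh\"auser, 2014.

\bibitem{HKMNW-22} R.~Hod, M.~Krivelevich, T.~M\"uller, A.~Naor and N.~Wormald. Component games on random graphs. \emph{Combinatorica} 42 (2022).

\bibitem{HN-14} R.~Hod and A.~Naor. Component games on regular graphs. \emph{Combin. Probab. Comput.} 23 (2014), 75--89.

\bibitem{Lehman-64} A.~Lehman. A solution of the Shannon switching game. \emph{J. Soc. Indust. Appl. Math.} 12 (1964), 687--725.

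\bibitem{Nen-26} R.~Nenadov. Probabilistic and game thresholds. arXiv:2610.30730, 2026.

\bibitem{NSS-16} R.~Nenadov, A.~Steger and M.~Stojakovi\'c. On the threshold for the Maker--Breaker $H$-game. \emph{Random Structures Algorithms} 49 (2016), 558--578.

\bibitem{PSSW-07} Y.~Peres, O.~Schramm, S.~Sheffield and D.~B.~Wilson. Random-turn Hex and other selection games. \emph{Amer. Math. Monthly} 114 (2007), 373--387.

\end{thebibliography}

\end{document}
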